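\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Disk}{\mathrm{Disk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Invariance of the stable embedding tower]{Tangential homotopy invariance of the stable embedding tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

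\begin{abstract}
Malin proved that the layers of the stable embedding tower of $\Emb(M,N)$ depend only on the tangential homotopy type of $N$. We study the tower itself. If $p\geq 5$ is prime and $N$ is closed and simply connected of dimension $6\leq n\leq 2p$, we prove that the whole $p$-completed tower is a tangential homotopy invariant of $N$, as are the $p$-completions of all configuration spaces of $N$. The bound is optimal: invariance of the tower fails in dimension $2p+1$.

The counterexamples come from a calculation of the limit of the mod $p$ tower which holds in every codimension. It shows that the stable tower of a closed simply connected manifold determines its unstable disk presheaf after $p$-completion. In particular, the stable tower detects exotic spheres.
\end{abstract}
\maketitle

\section{Introduction}

Manifold calculus approximates a space of smooth embeddings $\Emb(M,N)$ by a tower whose $k$th stage is assembled from the embeddings of at most $k$ disks \cite{Weiss}. The target enters only through its disk presheaf $E_N$, the diagram of framed configuration spaces of $N$ with the maps which forget and split points \cite{BW}. Applied to $\Sigma^\infty_+\Emb(-,N)$, the same construction gives the stable embedding tower $T_k\Sigma^\infty_+\Emb(M,N)$, which is designed to compute the homology of embedding spaces \cite{Weiss04}.

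How much of $N$ does the stable tower remember? Configuration spaces are not homotopy invariants \cite{LS}, but their suspension spectra are \cite{AK,Knudsen}. Malin extended this invariance to cubes of framed configuration spaces. He deduced that the \emph{layers} of the stable tower are invariant under tangential homotopy equivalences, that is, homotopy equivalences $f:N'\to N$ with $f^*TN\cong TN'$ \cite{Malin}. He later proved that the stabilized module of a framed manifold is Koszul self dual \cite{MalinKoszul}. Neither result gives the invariance of the extensions between the layers. Our main theorem does.

\begin{thm}\label{thm:main}
Let $p\geq5$ be prime, and let $N,N'$ be tangentially homotopy equivalent, closed, simply connected manifolds of dimension $6\leq n\leq 2p$. For every manifold $M$ of dimension at most $n$, there is an equivalence of towers
\[\{T_k\Sigma^\infty_+\Emb(M,N)^\wedge_p\}_{k}\simeq\{T_k\Sigma^\infty_+\Emb(M,N')^\wedge_p\}_{k},\]
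natural in $M$. For every $p\geq 5$, the statement is false in dimension $n=2p+1$.
\end{thm}

The equivalence is already present before stabilizing. Write $E_N\simeq_pE_{N'}$ if the two presheaves are joined by a zigzag of mod $p$ homology isomorphisms. Recall that a homotopy equivalence covered by a map of stable normal bundles has a normal invariant in the finite group $[N,SG]$. The following theorem has no upper bound on the dimension.

\begin{thm}\label{thm:normal}
Let $p\geq5$, and let $f:N'\to N$ be a homotopy equivalence of closed, simply connected manifolds of dimension $n\geq6$. If $f$ is covered by a stable bundle map whose normal invariant has order prime to $p$, then $E_N\simeq_pE_{N'}$.
\end{thm}

\begin{cor}\label{cor:conf}
Under the hypotheses of either theorem, the configuration spaces satisfy $F(N,k)^\wedge_p\simeq F(N',k)^\wedge_p$ for all $k$, compatibly with permuting and forgetting points.
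\end{cor}

It is conjectured that the configuration spaces of a closed, simply connected manifold are homotopy invariants. This is known over $\R$ \cite{Idrissi19,CW}. Idrissi recently proved it for at most $c$ points in a $c$-connected manifold, and for a Postnikov truncation with any number of points \cite{Idrissi26}. Cirici and Horel obtain $p$-adic models for varieties of Tate type, at primes which are large compared to the number of points \cite{CH}. Corollary \ref{cor:conf} assumes a tangential equivalence, but it concerns the full $p$-adic homotopy type, and the bound on $p$ is independent of $k$.

In the opposite direction, we show that stabilizing loses no information at $p$.

\begin{thm}\label{thm:dichotomy}
Let $p$ be any prime, and let $N,N'$ be closed, connected, orientable $n$-manifolds with finite fundamental groups, $n\geq3$. The following are equivalent:
\begin{enumerate}
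\item $E_N\simeq_pE_{N'}$;
\item the $p$-completed stable towers of $\Emb(M,N)$ and $\Emb(M,N')$ are equivalent for every $M$;
\item $T_\infty\Sigma^\infty_+\Emb(N,N')^\wedge_p$ is not contractible.
\end{enumerate}
\end{thm}

Krannich, Kupers and Mezher determined, for $n\not\equiv1\pmod 4$, which homotopy spheres have equivalent truncated \emph{unstable} presheaves \cite{KKM}. Using their result on $bP$-spheres, we obtain the corresponding classification of stable towers.

\begin{thm}\label{thm:spheres}
Let $\Sigma,\Sigma'$ be homotopy spheres of dimension $n\geq 6$. If their $p$-completed stable towers are equivalent for every $M$, then $[\Sigma]=\pm[\Sigma']$ in $\coker(J)_n\otimes\Z_p$. The converse holds if $p$ is odd or $n\not\equiv1\pmod4$.
\end{thm}

Homotopy spheres of the same dimension are tangentially homotopy equivalent (see \cite[Section 1]{KKM}). So for an exotic $8$-sphere $\Sigma$, the stable towers of $\Emb(S^8,S^8)$ and $\Emb(S^8,\Sigma)$ have the same layers, yet the first limit retracts onto the sphere spectrum and the second is $2$-adically contractible. In particular, Malin's theorem does not extend integrally from the layers to the tower.

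Unlike Malin's theorem, our invariance results do not cover manifolds with boundary or with fundamental group. We also leave open Theorem \ref{thm:normal} for $p\leq3$, and the Kervaire sphere at $p=2$.

The first half of the paper computes the limit of the mod $p$ tower and deduces Theorem \ref{thm:dichotomy}. The second half proves invariance. We obtain $N'$ from $N$ by regluing along a hypersurface, and show that the gluing map factors, in a pro-$p$ completion of a group of mapping classes, into maps which extend over the two sides. The use of gluing and of Atiyah duality for disk presheaves comes from \cite{KKM}, where the latter is based on work of Naef and Safronov. The idea of comparing mapping class groups with completions of presheaves comes from Mezher \cite{Mezher}.

\section{Disk presheaves and their towers}

Manifolds are smooth, and all limits and colimits are taken in $\infty$-categories. A group acts \emph{unipotently} on an abelian group if it acts trivially on the quotients of some finite invariant filtration.

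A \emph{$p$-equivalence} is a map inducing an isomorphism on mod $p$ homology. For diagrams this is meant objectwise. Colimits and finite products preserve $p$-equivalences. The Bousfield--Kan completion $Y\mapsto Y^\wedge_p$ inverts $p$-equivalences and preserves finite products and disjoint unions. The map $Y\to Y^\wedge_p$ is a $p$-equivalence if the fundamental groups of $Y$ are finite \cite[I.5, I.7, VII.5]{BK}.

\begin{dfn}
Let $\Disk_n$ be the category of finite, possibly empty, disjoint unions of $\R^n$ and their embeddings. For a presheaf $X$ on $\Disk_n$, let $X(k)$ be its value on $k$ disks. For an $n$-manifold $N$, let $E_N=\Emb(-,\mathring N)$.
\end{dfn}

For an $m$-manifold $M$, let $\cD_M$ be the slice of $\Disk_m$ over $M$, and let $\cD_M^k$ be the full subcategory on at most $k$ disks. By \cite{BW}, the tower of a presheaf $X$ on $\Disk_m$ is
\[T_kX(M)=\lim_{U\in\cD^k_M}X(U),\qquad T_\infty X(M)=\lim_{U\in\cD_M}X(U).\]
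If $X$ takes values in spaces, then $T_\infty X(M)=\Map(E_M,X)$.

\begin{prp}\label{prp:restrict}
Let $\Phi$ be a functor on spectra which inverts $p$-equivalences of connective spectra, such as $p$-completion or $\Omega^\infty(H\F_p\wedge-)$. If $E_N\simeq_pE_{N'}$, then the towers of $\Phi\Sigma^\infty_+\Emb(-,N)$ and $\Phi\Sigma^\infty_+\Emb(-,N')$ are naturally equivalent on manifolds of each dimension $m\leq n$.
\end{prp}

\begin{proof}
Let $U\in\Disk_m$ have $k$ components. Naturally in $N$, the space $\Emb(U,N)$ is the orbit space $E_N(k)_{hO(n-m)^k}$. It follows that the natural map $\operatorname{colim}_{U'\in\cD_N}\Emb(U,U')\to\Emb(U,N)$ is an equivalence. So the presheaf $\Emb(-,N)$ on $\Disk_m$ is the image of $E_N$ under a colimit preserving functor, and such a functor preserves $p$-equivalences.
\end{proof}

For a presheaf of spaces $X$ on $\Disk_n$, put $X_k=X(k)_{hO(n)^k}$. This space carries $n$-plane bundles $\xi_1,\dots,\xi_k$. When $X=E_N$ it is $F(N,k)$, and $\xi_i$ is the tangent space at the $i$th point. We have $\Emb(\R^n\sqcup\R^n,\R^n)_{hO(n)^2}\simeq S^{n-1}$ and $\Emb(\R^n,\R^n)_{hO(n)}\simeq*$. Hence doubling the $i$th disk and forgetting disks give a square, natural in $X$:
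\begin{equation}\label{eq:square}
\begin{tikzcd}
\coprod_{i=1}^kS(\xi_i)\arrow[r]\arrow[d]&X_{k+1}\arrow[d]\\
\coprod_{i=1}^kX_k\arrow[r]&X_k\times X_1.
\end{tikzcd}
\end{equation}
For $X=E_N$ it is a pushout: it decomposes $F(N,k)\times N$ into tubular neighborhoods of the disjoint submanifolds $x_{k+1}=x_i$ and their complement.

\begin{lem}\label{lem:unipotent}
A group of orientation preserving diffeomorphisms of $N$ which acts unipotently on $H_*(N;\F_p)$ acts unipotently on each $H_i(E_N(k);\F_p)$.
\end{lem}

\begin{proof}
For $F(N,k)$, this follows by induction from \eqref{eq:square} and the K\"unneth and Thom isomorphisms. Now apply the Serre spectral sequence to the oriented frame bundle $E_N(k)\to F(N,k)$.
\end{proof}

\section{The limit of the mod $p$ tower}

A space is \emph{$p$-finite} if it has finitely many components, each with finitely many nonzero homotopy groups, all finite $p$-groups. Every space $Y$ has a universal map to a pro-object $\widehat Y$ of $p$-finite spaces. For a pro-object $Z=\{Z_\alpha\}$, let $C^*(Z)$ be the $E_\infty$-algebra $\operatorname{colim}C^*(Z_\alpha;\F_p)$, and let $|Z|=\lim Z_\alpha$. We use the following standard facts \cite{Morel}, \cite[Sections 2 and 3]{DAG}.
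\begin{enumerate}
\item $C^*(\widehat Y)\simeq C^*(Y;\F_p)$. If each $H_i(Y;\F_p)$ is finite, then $|\widehat Y|\simeq Y^\wedge_p$.
\item The functor $|-|$ preserves limits, and $|Z|$ is empty if and only if $C^*(Z)=0$.
\item The functor $C^*$ takes limits of pro-objects to colimits of $E_\infty$-algebras.
\end{enumerate}
For pullbacks of $p$-finite spaces, (3) is Dwyer's convergence theorem for the Eilenberg--Moore spectral sequence \cite{Dwyer}. The general case follows formally.

The next theorem needs no assumption on connectivity or codimension. It is an analogue for manifold calculus of the convergence theorems for cosimplicial spaces in \cite{Morel,Shipley}.

\begin{thm}\label{thm:limit}
Let $M$ be an $m$-manifold, and let $X$ be a presheaf on $\Disk_m$ whose values have finite mod $p$ homology in each degree. Put $Z=\lim_{U\in\cD_M}\widehat{X(U)}$. Then $T_\infty(H\F_p\wedge X_+)(M)$ is the linear dual of $C^*(Z)$. In particular, it is connective.
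\end{thm}

\begin{proof}
By (1) and (3), $C^*(Z)$ is the colimit of the $E_\infty$-algebras $C^*(X(U);\F_p)$ over $\cD_M$. This category is sifted \cite[Corollary 3.22]{AF}, so the colimit agrees with the colimit of underlying complexes. Its dual is the limit of the duals of the $C^*(X(U);\F_p)$. By the finiteness assumption, these duals are the $H\F_p\wedge X(U)_+$.
\end{proof}

\begin{cor}\label{cor:exists}
In this situation, suppose either that $T_\infty(\Sigma^\infty_+X)(M)^\wedge_p$ is not contractible, or that $T_kX(M)$ is nonempty for all finite $k$. Then there is a map of presheaves $E_M\to X^\wedge_p$.
\end{cor}

\begin{proof}
We have $|Z|=\Map(E_M,X^\wedge_p)$. Suppose this is empty, so that $C^*(Z)=0$. Then $T_\infty(A\wedge X_+)(M)$ vanishes for $A=H\F_p$, and hence for every Postnikov section $A$ of the Moore spectrum $\mathbb S/p$. Passing to the limit, it vanishes for $A=\mathbb S/p$. So the first hypothesis fails.

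Let $Z_k$ be the corresponding limit over $\cD_M^k$. The zero ring $C^*(Z)$ is the filtered colimit of the rings $C^*(Z_k)$, so one of these is zero. Then $|Z_k|=T_k(X^\wedge_p)(M)$ is empty, and the second hypothesis fails too.
\end{proof}

\section{Rigidity of closed manifolds}

For a closed manifold $N$, let $c_N\in\pi_0(N^{-TN})$ be the Pontryagin--Thom collapse map. The proof below adapts \cite[Theorem 2.6]{KKM} to maps which are not assumed to be equivalences.

\begin{prp}\label{prp:rigid}
Let $N,N'$ be as in Theorem \ref{thm:dichotomy}, and put $X=(E_{N'})^\wedge_p$. Every map $\phi:E_N\to X$ is a $p$-equivalence. Moreover, $c_N$ and $c_{N'}$ have the same image in $\pi_0(X_1^{-\xi_1})^\wedge_p$.
\end{prp}

\begin{proof}
The values of $E_{N'}$ have finite fundamental groups, so $E_{N'}\to X$ is a $p$-equivalence. Thus the squares \eqref{eq:square} for $X$ are pushouts in mod $p$ homology. The bundle $\xi=\xi_1$ on $X_1$ is orientable, since $X(1)$ has two components exchanged by $O(n)$.

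Let $C$ be the pushout of $X_1\leftarrow S(\xi)\to X_2$. Twist by the bundle $-\xi$ from the first factor, and collapse $X_2\subset C$. This gives maps of spectra
\[X_1^{-\xi}\wedge (X_1)_+\longleftarrow C^{-\xi}\longrightarrow\Sigma^\infty_+X_1\longrightarrow\mathbb S,\]
the first of which is a $p$-equivalence. Complete all spectra at $p$ from now on. We obtain a map $\delta_X:X_1^{-\xi}\to D(X_1)$ to the Spanier--Whitehead dual of $\Sigma^\infty_+X_1$. For $E_N$, the same construction is the collapse onto the diagonal of $N\times N$. So it gives the Atiyah duality equivalence $\delta_N$, which takes $c_N$ to the unit $1$. The same holds for $N'$, and therefore $\delta_X$ is an equivalence.

Let $\phi_1:N\to X_1$ be the map induced by $\phi$. By naturality,
\[\delta_N=D(\phi_1)\circ\delta_X\circ\phi_1^{-\xi}.\]
So $\phi_1^{-\xi}$ is split injective, and $\phi_1$ is injective on mod $p$ homology by the Thom isomorphism. In particular it is nonzero in degree $n$. Since $H^*(X_1;\F_p)\cong H^*(N';\F_p)$ satisfies Poincar\'e duality, $\phi_1$ is then injective on cohomology as well. Hence it is a $p$-equivalence. The displayed formula now shows that $\delta_X$ takes the image of $c_N$ to $1$, and the same is true of $c_{N'}$.

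Finally, the Mayer--Vietoris sequences of \eqref{eq:square} show inductively that each $F(N,k)\to X_k$ is a $p$-equivalence. The map $E_N(k)\to X(k)$ is the induced map of oriented frame bundles, so it is one too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Proposition \ref{prp:restrict} shows that (1) implies (2). The identity of $N$ splits the map from $T_\infty\Sigma^\infty_+\Emb(N,N)$ to $T_0=\mathbb S$, so (2) implies (3). Corollary \ref{cor:exists} and Proposition \ref{prp:rigid} show that (3) implies (1).
\end{proof}

\section{Regluing along a hypersurface}

Let $N=A\cup_VB$ be a closed oriented manifold of dimension $n\geq6$, divided along a hypersurface $V$, with $A$, $B$ and $V$ simply connected. For $\psi\in\pi_0\Diff^+(V)$, let $N_\psi$ be the result of gluing $x\in\partial B$ to $\psi(x)\in\partial A$. We write $\widehat\Lambda$ for the pro-$p$ completion of a group $\Lambda$. The following is a $p$-adic variant of \cite[Theorem 2.2]{KKM}.

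\begin{prp}\label{prp:reglue}
Let $\Lambda\subset\pi_0\Diff^+(V)$ be finitely presented and act unipotently on $H_*(V;\F_p)$. Let $\alpha$ and $\beta$ be diffeomorphisms of $A$ and $B$ which act trivially on mod $p$ homology and restrict to elements of $\Lambda$. If $\psi\in\Lambda$ satisfies $\psi=\alpha^s\beta^t$ in $\widehat\Lambda$ for some $s,t\in\Z_p$, then $E_{N_\psi}\simeq_pE_N$.
\end{prp}

\begin{proof}
Give presheaves on $\Disk_n$ the Day convolution product induced by disjoint union. The functor $N\mapsto E_N$ is factorization homology with coefficients in the Yoneda embedding. So $R=E_{V\times\R}$ is an algebra, $E_A$ and $E_B$ are right and left modules, and excision gives
\[E_{N_\psi}\simeq E_A\otimes_R\psi^*E_B.\]
All of this is natural in diffeomorphisms; see \cite[Lemma 3.18]{AF} and \cite[Section 3]{KK}. Relative tensor products are built from products and colimits of spaces, so they preserve $p$-equivalences.

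By \cite[Corollary 4.7.3.18]{HA}, an algebra is the same thing as a product preserving presheaf on the category of finitely generated free algebras. Likewise, an algebra together with a module is a product preserving presheaf on a category of free objects, and forgetting the module is a restriction functor. The values of these presheaves are finite products of values of the algebra and module. So objectwise completion gives an algebra $R^\wedge_p$ with modules $(E_A)^\wedge_p$ and $(E_B)^\wedge_p$.

Choose a finite $2$-complex $Y$ with fundamental group $\Lambda$ and a map $Y\to B\Diff^+(V)$ realizing the inclusion. This gives a family of algebras over $Y$ with fiber $R$. The diffeomorphisms $\alpha$ and $\beta$ give two loops $S^1\to Y$, together with families of modules over them.

The fiber lemma \cite[II.5.1]{BK} says that completion preserves a fiber sequence of connected spaces in which the fundamental group of the base acts unipotently on the mod $p$ homology of the fiber. By Lemma \ref{lem:unipotent}, it applies to each component of each value of our three families. Completing the total spaces therefore gives a family of algebras over $Y^\wedge_p$ with fiber $R^\wedge_p$. It also gives compatible families of modules over the two maps $(S^1)^\wedge_p\to Y^\wedge_p$.

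Taking relative tensor products, we get a family of presheaves over
\[(S^1)^\wedge_p\times_{Y^\wedge_p}(S^1)^\wedge_p.\]
As $Y$ is finite, $\pi_1(Y^\wedge_p)=\widehat\Lambda$. So the components of this space are the double cosets $\alpha^{\Z_p}\backslash\widehat\Lambda/\beta^{\Z_p}$. The fiber at the point given by $\psi\in\Lambda$ receives a $p$-equivalence from $E_{N_\psi}$. By hypothesis, $\psi$ and $1$ lie in the same component.
\end{proof}

\begin{cor}\label{cor:sum}
Let $N$ be closed and simply connected of dimension $n\geq6$, and let $\Sigma$ be a homotopy $n$-sphere with trivial image in $\coker(J)_n\otimes\Z_p$. If $p$ is odd or $n\not\equiv1\pmod 4$, then $E_{N\#\Sigma}\simeq_pE_N$.
\end{cor}

\begin{proof}
By \cite{KM}, $\Sigma$ is the sum of a sphere of order prime to $p$ and a sphere in $bP_{n+1}$ of $p$-power order. The second is trivial if $n\equiv1\pmod4$ and $p$ is odd. For the first, apply Proposition \ref{prp:reglue} with $B$ a disk and $\Lambda$ generated by the gluing map, so that $\widehat\Lambda=1$.

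For $\Sigma\in bP_{n+1}$ and $n\not\equiv1\pmod4$, the oriented presheaves of $N$ and $N\#\Sigma$ are equivalent after restriction to at most $k$ disks, for every finite $k$ \cite[Theorem 2.1]{KKM}. So $T_k\Emb(N,N\#\Sigma)$ is nonempty for all $k$. Now apply Corollary \ref{cor:exists} and Proposition \ref{prp:rigid}.
\end{proof}

\section{Equivalences which preserve the collapse map}

Let $f:Y'\to Y$ be an oriented homotopy equivalence of compact manifold pairs, covered by an oriented map $\tilde f$ of stable normal bundles. Under Atiyah duality, $\tilde f_*c_{Y'}$ is a unit in the stable cohomotopy of $Y$. This unit is the \emph{normal invariant} $Y\to SG$. It lifts the usual normal invariant $Y\to G/O$ of $f$, and bundle maps correspond to such lifts \cite{MTW}. The homotopy groups of $SG$ are finite, so there is a splitting of infinite loop spaces $SG\simeq SG^\wedge_p\times SG'$.

\begin{dfn}
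A \emph{$p$-normal equivalence} is a pair $(f,\tilde f)$ together with a homotopy from $\tilde f_*c_{Y'}$ to $c_Y$ in the $p$-completed Thom spectrum. Equivalently, it is a homotopy equivalence with a lift of its normal invariant along $SG'\to G/O$. Let $\cH(Y)$ be the group of homotopy classes of $p$-normal self-equivalences.
\end{dfn}

The first description shows that $p$-normal equivalences compose, and that oriented diffeomorphisms are examples. The second shows that they restrict to boundaries and to the pieces of a splitting.

\begin{lem}\label{lem:surgery}
Let $A$ be a compact manifold of dimension $n\geq6$, with $A$ and $V=\partial A$ simply connected.
\begin{enumerate}
\item If $a\in\cH(A)$ is homotopic to the identity as a map $A\to A$, then $a^d$ is represented by a diffeomorphism for some $d$ prime to $p$.
\item The kernel of $\pi_0\Diff^+(V)\to\cH(V)$ is an extension of a finite group of order prime to $p$ by the image of $bP_{n+1}\subset\pi_0\Diff_\partial(D^{n-1})$.
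\item If $n$ is odd, the image of this map has index at most $|[V,SG']|$.
\end{enumerate}
\end{lem}

\begin{proof}
Pull back the block structure space of $Y$ along $\Map(Y,SG')\to\Map(Y,G/O)$, and call the result $\mathcal S'(Y)$. The $p$-normal self-equivalences modulo block diffeomorphisms form a union of components of $\mathcal S'(Y)$. We use surgery theory in the form of \cite[Theorem 3.3 and Section 17A]{Wall}.

For the pair $(A,V)$, the $\pi$-$\pi$ theorem gives $\mathcal S'(A)\simeq\Map(A,SG')$. Since $a$ acts trivially on $[A,SG']$, the normal invariant of $a^d$ is $d$ times that of $a$. This proves (1).

For $V$, the nonempty fibers of $\mathcal S'(V)\to\Map(V,SG')$ have $\pi_0=L_n(\Z)$ and $\pi_1=L_{n+1}(\Z)$. The first group vanishes for odd $n$, which gives (3). By Cerf's theorem \cite{Cerf}, block isotopy in $V$ implies isotopy, so the kernel in (2) is a quotient of $\pi_1\mathcal S'(V)$. This is an extension of a subgroup of $[\Sigma V_+,SG']$ by a quotient of $L_{n+1}(\Z)$, and $L_{n+1}(\Z)$ acts through $bP_{n+1}$.
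\end{proof}

The next lemma follows the proof of the nilpotence theorem of Dror and Zabrodsky \cite{DZ}.

\begin{lem}\label{lem:filter}
Let $\Pi\subset\cH(V)$ act unipotently on $H_*(V;\F_p)$, and let $\Pi_0$ be a normal subgroup which acts unipotently on $H_*(V;\Z)$. Then $\Pi_0$ has a finite filtration by normal subgroups of $\Pi$ whose quotients are finitely generated abelian groups $L$, with $\Pi$ acting unipotently on $L/p$.
\end{lem}

\begin{proof}
Call such a $\Pi$-module $L$ good. Good modules are closed under submodules, quotients, extensions, tensor products, Hom and Ext. The groups $H_k(V;\Z)$ are good. Induction with the Serre spectral sequence shows that the groups $\pi_kV$ and the homology groups of the Postnikov sections $\tau_{\leq k}V$ are good, and that $\Pi_0$ acts unipotently on $\pi_kV$. The Atiyah--Hirzebruch spectral sequence shows that $[V,SO]$ and the finite group $\pi_1(V^{-TV})$ are good.

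We filter in three steps. First, the image of $\Pi_0$ in $\prod_{k<n}\Aut(\pi_kV)$ acts trivially on the quotients of the filtration by powers of its augmentation ideal. So it is filtered by subgroups of sums of Hom groups between these quotients. Second, the Postnikov tower filters the self-equivalences of $V$ which act trivially on $\pi_{<n}$ by subquotients of the groups $H^k(\tau_{\leq k-1}V;\pi_kV)$, $k<n$. Third, the kernel of $\cH(V)\to\pi_0\Aut(V)$ is an extension of a subquotient of $[V,SO]$ by a quotient of $\pi_1(V^{-TV})^\wedge_p$. Each filtration is compatible with conjugation by $\Pi$.
\end{proof}

\begin{dfn}
For $\Pi\subset\cH(V)$, let $\Pi_1$ be the subgroup of elements represented by diffeomorphisms. We call $\Pi$ \emph{controlled} if it acts unipotently on $H_*(V;\F_p)$, the group $\Pi_1$ is finitely presented, and $\widehat\Pi_1\to\widehat\Pi$ is injective.
\end{dfn}

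We give two criteria. Both use the fact that a finite group has a normal $p$-complement if all its chief factors of order divisible by $p$ are central \cite[VI.5]{Huppert}. If every finite quotient of a profinite group has this property, then the group is an extension of a pro-$p$ group by a normal subgroup of order prime to $p$. In that case, the maximal pro-$p$ quotient of any closed subgroup injects into that of the whole group.

\begin{prp}\label{prp:finite}
If $\Pi_0\subset\Pi$ are as in Lemma \ref{lem:filter} and the index of $\Pi_0$ is finite and prime to $p$, then $\Pi$ is controlled.
\end{prp}

\begin{proof}
By the lemma, $\Pi$ is virtually polycyclic, and in each finite quotient the chief factors of order divisible by $p$ are central. A subgroup of a virtually polycyclic group is finitely presented, and by Mal'cev's theorem its profinite completion is a closed subgroup of that of the whole group \cite[Chapter 1]{Segal}.
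\end{proof}

For the second criterion, let $n=2j+1$ with $j$ odd. Let $H$ be the symplectic lattice $H_j(V)/\mathrm{torsion}$, and let $\cL$ be the set of primes which are at most $\max(p,|[V,SG']|)$.

\begin{prp}\label{prp:symplectic}
Let $p$ be odd. Let $\Pi\subset\cH(V)$ be generated by finitely many elements, each of which acts unipotently on $H$, and trivially on $H_{<j}(V)$ and on the torsion of $H_j(V)$. Suppose that the image $Q$ of $\Pi$ in $GL(H)$
\begin{enumerate}
\item is an arithmetic subgroup of $Sp(W)$ for a nondegenerate $4$-dimensional subspace $W\subset H\otimes\mathbb Q$, acting trivially on $W^\perp$;
\item acts trivially on $H/\ell$ for odd $\ell\in\cL$, and acts on $H/2$ through a group of order prime to $p$.
\end{enumerate}
Then $\Pi$ is controlled.
\end{prp}

\begin{proof}
By Poincar\'e duality, $\Pi$ acts unipotently on $H_*(V;\F_p)$, and the kernel $\Pi_0$ of $\Pi\to Q$ acts unipotently on $H_*(V;\Z)$. So $\Pi_0$ is polycyclic and $\Pi$ is finitely presented. By Lemma \ref{lem:surgery}(3), $\Pi_1$ has finite index, so it is finitely presented too.

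Write a bar for profinite completion. Every finite index subgroup of $Sp_4(\Z)$ contains a congruence subgroup \cite{BMS}. Hence $\overline Q$ is the closure of $Q$ in $\prod_\ell GL(H\otimes\Z_\ell)$. The closure of the group generated by one unipotent element contains each $\ell$-adic component of that element. So $\overline Q=\prod_\ell Q_\ell$, where $Q_\ell$ is the $\ell$-adic closure of $Q$. By (2), $Q_p$ is a pro-$p$ group, and $Q_\ell$ has order prime to $p$ for the other $\ell\in\cL$.

Let $K\subset\overline\Pi$ be the closed normal subgroup generated by the prime-to-$\cL$ parts of the generators. It acts trivially on the set $\Pi/\Pi_1$, since the order of the symmetric group of this set involves only primes in $\cL$. Thus $K\subset\overline\Pi_1$. Since $K$ is topologically generated by elements of order prime to $p$, it dies in both $\widehat\Pi_1$ and $\widehat\Pi$.

The group $\overline\Pi/K$ is an extension of $\prod_{\ell\in\cL}Q_\ell$ by the closure of the image of $\Pi_0$. By Lemma \ref{lem:filter}, in each of its finite quotients the chief factors of order divisible by $p$ are central. Apply the remark above to the closed subgroup $\overline\Pi_1/K$.
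\end{proof}

\section{Splitting a homotopy equivalence}

In this section $p\geq5$, $n\geq6$ and $j=\lfloor n/2\rfloor$. We fix a $p$-normal equivalence $f:N'\to N$ of closed, simply connected $n$-manifolds, with homotopy inverse $g$.

\begin{prp}\label{prp:split}
There is a splitting $N=A\cup_VB$ with $A,B,V$ simply connected, a mapping class $\psi$ with $N'\cong N_\psi$, and elements $a\in\cH(A)$, $b\in\cH(B)$ such that:
\begin{enumerate}
\item $a$ and $b$ are homotopic to the identity as maps $A\to A$ and $B\to B$;
\item $\psi=a^{-1}b$ in $\cH(V)$;
\item the restrictions of $a$ and $b$ lie in a controlled subgroup of $\cH(V)$.
\end{enumerate}
\end{prp}

We begin with three observations. Call a compact $n$-manifold \emph{thin} if it is built from handles of index at most $j$.

\subsection*{Embedding the pieces}
Suppose $N=A\cup_VB$ with $A$ and $B$ thin. Their spines have codimension at least three, so $A$, $B$ and $V$ are simply connected. By the codimension one splitting theorem \cite[Theorem 12.1]{Wall}, we may assume that $N'=A'\cup B'$ and that $f$ restricts to homotopy equivalences of pairs on the two pieces.

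A stable bundle isomorphism over a thin manifold destabilizes uniquely. So by immersion theory, $g$ determines regular homotopy classes of immersions $A\to A'$ and $B\to B'$. If these classes contain embeddings, then the complements of the images are $h$-cobordisms, and $g|_A$, $g|_B$ are homotopic to diffeomorphisms $\alpha_0$, $\beta_0$. In that case
\[a=f\alpha_0,\qquad b=f\beta_0,\qquad\psi=\alpha_0^{-1}\beta_0|_V\]
satisfy $N'\cong N_\psi$, (1) and (2).

\subsection*{The action on homology}
With any coefficients, $a$ acts trivially on $H_k(A)$, and hence on $H_{k+1}(A,V)\cong H^{n-k-1}(A)$. So the endomorphism $a-1$ of $H_k(V)$ factors through the image of $H_k(V)$ in $H_k(A)$, and lands in the image of $H^{n-k-1}(A)$. In particular $(a-1)^2=0$, and $a=1$ unless $n-1-j\leq k\leq j$. The same applies to $b$.

\subsection*{Crossing changes}
Put $i=n-1-j$. Let $h$ be an $i$-handle of $A$ to which no other handle is attached, and let $h'$ be a $j$-handle, possibly equal to $h$ if $i=j$. Let $x,y$ be the cochains counting these handles, and let $\bar x,\bar y$ be their belt spheres in $V$. A finger move of the core of $h$ across the core of $h'$ is a regular homotopy from a shrinking of $A$ to another self-embedding. By the $h$-cobordism theorem, this gives a diffeomorphism $\sigma$ of $A$ homotopic to the identity.

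The move adds a meridian of $h'$ to every parallel copy of the core of $h$. If $i=j$, it also adds a meridian of $h$ to every parallel copy of the core of $h'$. So for $z\in H_i(V)$,
\[\sigma z=z\pm x(z)\bar y\quad(n\text{ even}),\qquad\sigma z=z\pm x(z)\bar y\pm y(z)\bar x\quad(n\text{ odd}).\]
We may replace $\alpha_0$ by $\alpha_0\sigma^{\pm1}$, which adds $\pm(\sigma-1)$ to $a-1$. The same applies to $B$.

\begin{proof}[Proof of Proposition \ref{prp:split} for odd $n$]
Choose a handle decomposition of $N$ which contains two cancelling pairs of indices $j,j+1$. Let $A$ be the union of the handles of index at most $j$, and let $B$ be the rest. Both are thin, and general position makes the immersions embeddings.

The group $H_j(A)$ is a direct summand of the cellular chains, so it is free, and $a$ acts trivially on the torsion of $H_j(V)$. The action of $a$ on $H=H_j(V)/\mathrm{torsion}$ is determined by the bilinear form $S_a(z,z')=(az-z)\cdot z'$, which descends to $H_j(A)$. Since $a$ preserves intersection numbers, $S_a$ is $(-1)^{j+1}$-symmetric. For the same reason, a crossing change alters it by $\pm(x\otimes y+(-1)^{j+1}y\otimes x)$.

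If $j$ is even, these forms generate all skew-symmetric forms, so we can arrange that $S_a=0$. Then $a$ acts trivially on the torsion subgroup and on the torsion-free quotient of $H_*(V)$. So $\langle a,b\rangle$ acts unipotently, and it is controlled by Proposition \ref{prp:finite}.

If $j$ is odd, crossing changes realize all even symmetric forms. Let $D$ be the product of the odd primes in $\cL$, and let $L_A,L_B\subset H$ be the isotropic subgroups spanned by the belt spheres of $A$ and $B$. The function $S_a(z,z)$ is linear mod $2$, and likewise for $b$. So we can arrange that $a$ and $b$ act on $H$ as transvections
\[az=z+D(z\cdot v_A)v_A,\qquad bz=z+D(z\cdot v_B)v_B,\]
with $v_A\in L_A$ and $v_B\in L_B$. If $v_A\cdot v_B=0$, these commute, and Proposition \ref{prp:finite} applies again.

Suppose $v_A\cdot v_B\neq0$. Because of the cancelling pairs, the pairing of $L_A$ with $L_B$ has rank at least two. So there are rank two subgroups $L\subset L_A$ and $L'\subset L_B$, containing $v_A$ and $v_B$, which pair nondegenerately. Put $W=(L\oplus L')\otimes\mathbb Q$. For $v,w$ in a basis of $L$, choose a product of crossing changes of $A$ which acts by
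\[z\mapsto z+2D\big((z\cdot v)w+(z\cdot w)v\big).\]
Do the same for $L'$ and $B$. Let $\Pi$ be generated by these elements, $a$ and $b$.

The image $Q$ of $\Pi$ contains finite index subgroups of the integer points of the unipotent radicals of two opposite parabolic subgroups of $Sp(W)$. In rank at least two, such subgroups generate an arithmetic group, by a theorem of Vaserstein, Raghunathan and Venkataramana \cite[Theorem 1]{Venky}. On $H/2$, the group $Q$ is generated by two transvections, so its image has order at most $6$ and prime to $p$. Hence $\Pi$ is controlled by Proposition \ref{prp:symplectic}.
\end{proof}

For $n=2j$ there is an obstruction to embedding. The double points of a codimension zero immersion $\iota$ of a thin manifold $Y$ define the van Kampen--Shapiro class \cite{Shapiro}
\[\mu(\iota)\in\big(H^j(Y)\otimes H^j(Y)\big)/\big(x\otimes y-(-1)^jy\otimes x\big).\]
It counts the intersections and self-intersections of the cores of the $j$-handles. It is invariant under regular homotopy and natural for inclusions of thin manifolds. If it vanishes and the target is simply connected, finger moves and the Whitney trick make $\iota$ an embedding.

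For thin $Y\subset N$, let $\mu_Y$ be the class of the immersion $Y\to N'$ determined by $g$. The preimage of the diagonal of $N'$ is the union of the diagonal of $Y$ and the ordered double points. So the norm of $\mu_Y$ in $H^{2j}(Y\times Y)=H^j(Y)\otimes H^j(Y)$ is the restriction of $(g\times g)^*\Delta_{N'}-\Delta_N$, where $\Delta$ denotes the diagonal class. This is zero, since $g$ is an oriented homotopy equivalence.

\begin{proof}[Proof of Proposition \ref{prp:split} for $n=2j$, $j$ even]
After handle slides, some of the $j$-handles of $N$ form a basis of the cellular $j$-cycles. Let $B$ consist of these and the handles of smaller index, and let $A$ be the rest with its dual handle decomposition. The $j$-handles of $A$ are cycles too, because boundaries of $(j+1)$-handles involve only the $j$-handles of $B$. So $H^j(A)$ and $H^j(B)$ are free. The norm is then injective, and $\mu_A=\mu_B=0$.

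By the Whitney trick, we may assume that the $j$-handles of $A$ are attached away from its $(j-1)$-handles. On $H_{j-1}(V)$, the map $a-1$ is a homomorphism from $H_{j-1}(A)$ to the span of the belt spheres of the $j$-handles. Since $H_{j-1}(A)$ is a direct summand of the cellular chains, crossing changes realize every such homomorphism. So we can make $a$ act trivially on $H_{\leq j-1}(V)$. By duality, it then acts trivially on the torsion subgroup and on the torsion-free quotient of $H_*(V)$. Proposition \ref{prp:finite} applies to $\langle a,b\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:split} for $n=2j$, $j$ odd]
Writing $H^j(Y)$ as a sum of cyclic groups, one sees that $x\mapsto x\otimes x$ identifies $H^j(Y;\F_2)=H^j(Y)/2$ with the kernel of the norm. Thus $\mu_Y$ corresponds to a class $q_Y\in H^j(Y;\F_2)$.

These classes are restrictions of a single class $q\in H^j(N;\F_2)$. Indeed, let $Y_0$ be the union of the handles of $N$ of index at most $j$. By general position, every thin $Y\subset N$ can be isotoped into $Y_0$, so $q_Y$ is pulled back from $q_{Y_0}$. The attaching region of a $(j+1)$-handle can be isotoped into a disk, on which the immersion is regularly homotopic to an embedding. So $q_{Y_0}$ vanishes on each attaching sphere, and it extends to $N$.

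If $q=0$, take $B=Y_0$. Then $A$ has no $j$-handles, $a$ acts trivially on $H_*(V)$, and Proposition \ref{prp:finite} applies.

Otherwise, lift $q$ to an integral cellular cochain $x$, with $\delta x=2w$. Introduce a cancelling pair of handles of indices $j,j+1$, and add to $x$ twice the cochain counting the new $j$-handle. Now both $x$ and $w$ are primitive. After handle slides, $x$ counts a single handle. Let $B$ be $Y_0$ without this handle, and let $A$ be the rest of $N$. Then $q_B=0$. The manifold $A$ has one $j$-handle, with boundary $2w$, and it carries the Poincar\'e dual of $q$. Since $j$ is odd and $N$ is oriented, $q^2=Sq^1Sq^{j-1}q=0$. So $q_A=0$ as well, and we obtain $a$ and $b$.

Put $\Pi=\langle a,b\rangle$. With $\Z[1/2]$ coefficients, $H_j(A)$ and $H^j(A)$ vanish, so $a$ acts trivially on $H_*(V;\Z[1/2])$. Hence $\Pi$ acts unipotently on this group and on $H_*(V;\F_p)$. On each $H_k(V;\F_2)$, we have $b^2=1$, and the image of $a-1$ is spanned by a single vector $v$. The span of $v$ and $bv$ is $\Pi$-invariant, and $a$ acts trivially on the quotient. So $\Pi$ acts on $H_*(V;\F_2)$ through a group whose order involves only the primes $2$ and $3$. The kernel of this action is unipotent on the $2$-primary torsion of $H_*(V;\Z)$, and hence on all of $H_*(V;\Z)$. As $p\geq5$, Proposition \ref{prp:finite} applies.
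\end{proof}

\section{Invariance of the tower}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
The normal invariant lifts to $SG'$, so $f$ is a $p$-normal equivalence. Take $\psi,a,b$ and a controlled subgroup $\Pi$ from Proposition \ref{prp:split}. By Lemma \ref{lem:surgery}(1), there are diffeomorphisms $\alpha$ of $A$ and $\beta$ of $B$ representing $a^d$ and $b^d$, for some $d$ prime to $p$. They act trivially on the homology of $A$ and $B$.

Elements of a pro-$p$ group have unique $d$th roots. So $\psi=\alpha^{-1/d}\beta^{1/d}$ in $\widehat\Pi$. Since $\Pi$ is controlled, the same equation holds in $\widehat\Pi_1$.

Let $\Lambda\subset\pi_0\Diff^+(V)$ be the preimage of $\Pi_1$. By Lemma \ref{lem:surgery}(2), $\Lambda$ is finitely presented, and the kernel of $\widehat\Lambda\to\widehat\Pi_1$ is the image of $bP_{n+1}$. Hence $\psi\kappa=\alpha^{-1/d}\beta^{1/d}$ in $\widehat\Lambda$ for some $\kappa\in bP_{n+1}$. As $\kappa$ is supported in a disk, $N_{\psi\kappa}\cong N'\#\Sigma$ with $\Sigma\in bP_{n+1}$. Proposition \ref{prp:reglue} and Corollary \ref{cor:sum} give
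\[E_N\simeq_pE_{N'\#\Sigma}\simeq_pE_{N'}.\qedhere\]
\end{proof}

It remains to remove the $p$-part of the normal invariant when $n\leq2p$. The case $n=2p$ needs a lemma about the Moore space $P=S^2\cup_pe^3$. Its first step is taken from the work of Cohen, Moore and Neisendorfer \cite{CMN}.

\begin{lem}\label{lem:moore}
For odd $p$, the class $\alpha_1\in\pi_{2p}(S^3)$ lifts along the pinch map $P\to S^3$.
\end{lem}

\begin{proof}
Let $\Psi$ be the fiber of the pinch map, and let $\partial:\Omega^2S^3\to\Omega\Psi$ be the connecting map. By the Bott--Samelson theorem, $\Omega P\to\Omega S^3$ is surjective on mod $p$ homology. So the Serre spectral sequence of this principal fibration collapses, $\Omega\Psi\to\Omega P$ is injective on mod $p$ homology, and $\partial$ is zero on reduced mod $p$ homology.

Put $i=2p-2$. The class $\alpha_1\in\pi_i(\Omega^2S^3)$ has order $p$, so its Hurewicz image is the integral Bockstein of a mod $p$ class. Hence $\partial\alpha_1$ has trivial Hurewicz image. Since $\pi_2\Psi=\Z$, we have $\Omega\Psi\simeq S^1\times Y$ for a simply connected loop space $Y$ of finite type. It suffices to show that the kernel of $\pi_iY\to H_iY$ is trivial at $p$.

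This kernel is a quotient of $H_{i+1}(\tau_{\leq i-1}Y)$. Let $m$ be a primitive root mod $p$. The $m$th power map of $Y$ acts on the kernel by $m$. In degrees below $2p$, the mod $p$ cohomology of $\tau_{\leq i-1}Y$ is built from products of $w\leq p-1$ fundamental classes and Bocksteins, on which the power map acts by $m^w$. In degree $i+1$ only $w\geq2$ occurs, and then $m^w\not\equiv m\pmod p$. So the kernel has trivial mod $p$ reduction.
\end{proof}

\begin{prp}\label{prp:small}
Let $p\geq5$, and let $N,N'$ be tangentially homotopy equivalent, closed, simply connected manifolds of dimension $n\leq2p$. Then there is a $p$-normal equivalence $N'\to N$.
\end{prp}

\begin{proof}
In degrees up to $2p+1$, the only $p$-torsion in the homotopy of $SG$ is generated by $\alpha_1\in\pi_{2p-3}$. So the $p$-part of the normal invariant of the given equivalence is a class
\[z\in H^{2p-3}(N;\F_p)\cong H_r(N;\F_p),\qquad r=n-2p+3\leq3.\]
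Changing the bundle map alters $z$ by the image of $[N,SO]$. The $J$-homomorphism hits $\alpha_1$, and the next nonzero $p$-local homotopy group of $SO$ lies in degree $2p+1>n$. So this image contains the reductions of all integral classes. If $r\leq2$, every class is such a reduction, and we are done.

Let $r=3$, so $n=2p$. The integral Bockstein of $z$ is an element of $H_2(N)=\pi_2N$ killed by $p$. So there is a map $e:P\to N$ for which $z+e_*[P]$ is the reduction of an integral class. Let $\gamma\in\pi_n(P)$ lift $\alpha_1$, and consider the pinch map
\[h:N\longrightarrow N\vee S^n\xrightarrow{1\vee\gamma}N\vee P\xrightarrow{(1,e)}N.\]
It is the identity on homology, and so it is a homotopy equivalence. Every stable vector bundle on $P$ is trivial, so $h$ is covered by a bundle map. This takes $c_N$ to $c_N+e_*\gamma$. Since $\gamma$ projects to $\alpha_1$, the normal invariant of $h$ is $e_*[P]$. Composing with $h$ replaces $z$ by $z+e_*[P]$, which we can remove as before.
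\end{proof}

Proposition \ref{prp:small}, Theorem \ref{thm:normal} and Proposition \ref{prp:restrict} prove the invariance statement of Theorem \ref{thm:main}. Corollary \ref{cor:conf} follows by applying the functors $X\mapsto X_k$ to the zigzag $E_N\simeq_pE_{N'}$.

\section{Manifolds distinguished by the tower}

Let $N$ be a closed, oriented, simply connected $n$-manifold. A \emph{$p$-adic framing} of $N$ is a nullhomotopy of its stable tangent bundle $N\to BSO^\wedge_p$. It identifies $N^{-TN}$ with $\Sigma^{-n}\Sigma^\infty_+N$ after $p$-completion. Changing it by $g\in[N,SO^\wedge_p]$ multiplies the image of $c_N$ by the unit $Jg$.

\begin{dfn}
For a simply connected finite complex $K$, let $I_K(N)\subset\pi_n^s(K_+)\otimes\Z_p$ be the set of images of $c_N$ under all $p$-adic framings and all maps $N\to K^\wedge_p$.
\end{dfn}

\begin{lem}\label{lem:invariant}
If $E_N\simeq_pE_{N'}$, then $I_K(N)=I_K(N')$ for one of the orientations of $N'$.
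\end{lem}

\begin{proof}
Proposition \ref{prp:rigid} gives $p$-equivalences $N\to X_1\leftarrow N'$ over $BSO$ under which $c_N$ and $c_{N'}$ correspond. Maps to $K^\wedge_p$ and nullhomotopies in $BSO^\wedge_p$ extend uniquely along $p$-equivalences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
For $K$ a point, $I_K(\Sigma)$ is the coset $[\Sigma]\in\coker(J)_n\otimes\Z_p$. So Theorem \ref{thm:dichotomy} and Lemma \ref{lem:invariant} give the first statement. The converse follows from Corollary \ref{cor:sum}, after reversing the orientation of $\Sigma'$ if necessary.
\end{proof}

We finish by showing that the range in Theorem \ref{thm:main} is optimal. The invariant we use is a $p$-primary analogue of those of Kreck and Stolz \cite{KS}.

\begin{thm}
For every prime $p\geq5$, there are tangentially homotopy equivalent, closed, simply connected manifolds $N,N'$ of dimension $n=2p+1$ such that
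\[T_\infty\Sigma^\infty_+\Emb(N,N')^\wedge_p\simeq*,\qquad T_\infty\Sigma^\infty_+\Emb(N,N)^\wedge_p\not\simeq*.\]
\end{thm}

\begin{proof}
Let $Y=(S^2\vee S^3)\cup e^4$, where the cell is attached by the sum of the Hopf map and a map of degree $p$. Collapsing $S^3$ gives a map $Y\to\CP^2$, and $H^4(Y)=\Z/p$ is generated by the pullback of $x^2\in H^4(\CP^2)$. Let $W$ be a smooth regular neighborhood of $Y$ in $\R^{n+1}$, and let $N=\partial W$. By duality, $H^i(W,N)$ vanishes with any coefficients unless $n-3\leq i\leq n+1$. In particular, $H^4(N)=\Z/p$ is generated by $x^2$.

Let $I(N)\subset\pi^s_{2p-3}\otimes\Z_p=\F_p$ be the image of $I_{\CP^2}(N)$ under the collapse $\CP^2\to S^4$. Consider the element of $I(N)$ given by a $p$-adic framing and a map $e:N\to(\CP^2)^\wedge_p$. Multiplying $c_N$ by a unit $u\in[N,SG^\wedge_p]=H^{2p-3}(N;\F_p)$ changes it by
\begin{equation}\label{eq:change}
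\pm\langle u\cup e^*x^2,[N]\rangle.
\end{equation}

We claim that $I(N)=\{0\}$. For $n-4\leq i\leq n$, the group $\pi_i(\CP^2)=\pi_i(S^5)$ is finite of order prime to $p$. So every $e$ extends over $W$, and the framing which bounds $W$ gives $0$. Any other $p$-adic framing differs from this one by $u=Jg$, which is pulled back from $H^{2p-3}(SO;\F_p)$. As $H^*(SO;\Z_p)$ is torsion-free, $u$ lifts to $\Z_p$ coefficients. Since $e^*x^2$ is torsion, \eqref{eq:change} vanishes. This proves the claim.

Now choose $u\in[N,SG]$ of order $p$ with $\langle u\cup x^2,[N]\rangle\neq0$. Since $n$ is odd, there is no surgery obstruction. So $u$ is the normal invariant of a homotopy equivalence $f:N'\to N$ covered by a stable bundle map. A homotopy equivalence of closed manifolds which preserves the stable tangent bundle preserves the tangent bundle \cite{Dupont}, so $f$ is tangential. By \eqref{eq:change}, $I(N')$ contains a nonzero element, for either orientation. Lemma \ref{lem:invariant} shows that $E_N\not\simeq_pE_{N'}$, and Theorem \ref{thm:dichotomy} completes the proof.
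\end{proof}

\end{document}
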